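# A short proof of the main theorems on Jacobian rings of open complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asakura and Saito attached a Jacobian ring to a smooth complete intersection $X$ with a normal crossing divisor $Z$ made of hypersurface sections. They proved that it computes the logarithmic Hodge cohomology, that it satisfies a duality with an explicit defect, and that it satisfies a symmetrizer lemma. We derive all of these results from one Koszul complex whose terms are sums of line bundles on $\mathbb P^n$. The duality becomes Serre duality on $X$, and its defect is read off from a single summand of the complex. Several numerical hypotheses are weakened, and a boundary case of the symmetrizer lemma is corrected.

## Contents

- §0. Introduction
- §1. Jacobian rings and the main theorems
- §2. The Koszul complex of the Jacobian ideal
- §3. Proof of Theorem (I)
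- §4. Proof of Theorem (II)
- §5. Proof of Theorem (II′)
- §6. Proof of Theorem (III)
- References

## §0. Introduction

The aim of this paper is to give a short proof of Theorems (I), (II), (II′) and (III) of Asakura and Saito [AS1]. These extend to pairs $(X,Z)$ the Jacobian ring description of Hodge cohomology (Griffiths [Gri], Terasoma [T], Konno [K]), Macaulay's duality, and Donagi's symmetrizer lemma [Do]. The theorems are stated in §1 and proved in §§2–6. We do not revisit their applications.

For $Z\neq\emptyset$ the only earlier proof we know is that of [AS1]. It works with differential operators on a projective bundle over $\mathbb P^n$ and rests on a vanishing lemma with ten cases. It also needs inductions on the number of equations and a computation with Jacobian determinants. None of this is needed here.

Our starting point is that, by Euler's identity, one of the generators of the Jacobian ideal is redundant when $Z\ne\emptyset$. After it is deleted, the Koszul complex of the remaining generators is quasi-isomorphic, as a sheaf of algebras, to the exterior algebra of $T_X(-\log Z)$. Its terms are sums of line bundles on $\mathbb P^n$, so its hypercohomology spectral sequence has two rows. The resulting long exact sequence, Prop. (2-1), gives Theorems (I), (II) and (II′) almost at once. For Theorem (III) we add a variant of Green's vanishing theorem, which is proved in §6.

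Several ingredients have appeared before. For $X=\mathbb P^n$, the presentation of $T_X(-\log Z)$ in Lem. (2-1), including the deletion of a generator, is due to Ancona (see [An, §4]). For $Z=\emptyset$, exterior powers of the conormal sequence were used by Flenner [F1], [F2], and their products were studied by Licht [Li]. In the same case Adolphson and Sperber [AdSp] computed the Koszul homology of the Jacobian ideal. A complex of the type (2-4) also occurs in [AS1, §3], for a different bundle. The outline of §6 follows [AS1, §7], and the use of regularity and of a flag of subspaces there is Green's [G].

One correction is necessary. As printed in the arXiv version of [AS1], condition (iii) of Theorem (III) admits a boundary case in which the complex is not exact, a failure that Remark (1-1) of that paper anticipates. We prove every other case and compute the homology in this one (see Rem. (1-2)).

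Apart from elementary sheaf cohomology, we use Serre duality and the basic properties of Castelnuovo–Mumford regularity. For $Z=\emptyset$ only, we also use the Lefschetz theorems, Akizuki–Nakano vanishing and the Euler–Jacobi formula. No result of [AS1] is used.

## §1. Jacobian rings and the main theorems

Let $k$ be a field of characteristic zero and $P=k[X_0,\dots,X_n]$, with $n\ge2$. Take forms $F_1,\dots,F_r,G_1,\dots,G_s\in P$ of positive degrees $d_1,\dots,d_r,e_1,\dots,e_s$, where $r,s\geq0$ and $r+s\ge1$. As in [AS1], we assume:

$$\text{the hypersurfaces } F_i=0,\ G_j=0 \text{ form a simple normal crossing divisor in }\mathbb P^n.\tag{1-1}$$

Put
$$\mathbf d=\sum d_i,\quad \mathbf e=\sum e_j,\quad \delta=\min\{d_i,e_j\},\quad m=n-r,\quad \kappa=\mathbf d-n-1,$$
and $d_{\max}=\max\{d_i\}$, read as $0$ if $r=0$.

Let $X=\{F_1=\dots=F_r=0\}$. It is smooth of dimension $m$ if $m\geq 0$, and empty if $m<0$. Let $Z\subset X$ be the divisor $G_1\cdots G_s=0$, and write $T=T_X(-\log Z)$.

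**Definition (1-1).** Give $A=P[\mu_1,\dots,\mu_r,\lambda_1,\dots,\lambda_s]$ the bigrading
$$\deg X_\alpha=(0,1),\qquad\deg\mu_i=(1,-d_i),\qquad\deg\lambda_j=(1,-e_j),$$
and put $\sigma=\sum F_i\mu_i+\sum G_j\lambda_j$. The *Jacobian ring* is $B=A/J$, where $J$ is generated by the $F_i$, the $\partial\sigma/\partial X_\alpha$ and the $G_j\lambda_j$. The parts of bidegree $(q,\ell)$ are written $A_q(\ell)$ and $B_q(\ell)$.

**Definition (1-2).** (1) The group $H^q(X,\Omega^p_X(\log Z)(\ell))_{prim}$ is the cokernel of $H^q(\mathbb P^n,\Omega^q_{\mathbb P^n})\to H^q(X,\Omega^q_X)$ if $p=q$ and $s=\ell=0$. Otherwise it is the whole group.

(2) $H^1(X,T)_{alg}$ is the kernel of the map $H^1(X,T)\to H^2(X,\mathcal O_X)$ given by contraction with $c_1(\mathcal O_X(1))$.

The first theorem identifies the pieces of $B$ with cohomology groups.

**Theorem (I).** *Suppose $m\ge1$.*

*(1) For $0\le q\le m$ and $\ell\ge0$ there is a natural isomorphism*
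$$\phi^q:B_q(\kappa+\mathbf e+\ell)\xrightarrow{\ \sim\ }H^q(X,\Omega_X^{m-q}(\log Z)(\ell))_{prim}.$$

*(2) There is a natural map $\psi:B_1(0)\to H^1(X,T)_{alg}$, bijective if $m\geq2$. Up to sign, the maps $\phi^q$ turn multiplication by $x\in B_1(0)$ into cup product and contraction with $\psi(x)$.*

The second theorem is the duality.

**Theorem (II).** *(1) There is a natural trace map $\tau:B_m(2\kappa+\mathbf e)\to k$, taken to be zero if $m<0$. For $p,\ell\in\mathbb Z$, let*
$$h_p(\ell):B_p(\kappa+\ell)\to B_{m-p}(\kappa+\mathbf e-\ell)^*$$
*be given by the pairing $(x,y)\mapsto\tau(xy)$.*

*(2) The map $h_p(\ell)$ is bijective in each of the following cases.*

- *(i) $s\ge1$, $p<m$ and $\ell<\mathbf e$.*
- *(ii) $s\ge1$, $0\le\ell\le\mathbf e$ and $r+s\le n$.*
- *(iii) $s=\ell=0$, and either $m\ge1$ or $m=p=0$.*

*(3) The map $h_m(\ell)$ is injective if $s\ge1$ and $\ell<\mathbf e$.*

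The defect of the duality is described by the following forms.

**Definition (1-3).** For $1\le j<s$ put $g_j=(G_j^{e_s}/G_s^{e_j})|_X$. Let $\wedge_X^m(G_1,\dots,G_s)\subset H^0(X,\Omega^m_X(\log Z))$ be the span of the forms
$$\frac{dg_{j_1}}{g_{j_1}}\wedge\dots\wedge\frac{dg_{j_m}}{g_{j_m}}\qquad(1\le j_1<\dots<j_m<s).$$

This is the space of [AS1, Def. (1-4)]. Indeed, the image of the contraction $\wedge^{m+1}k^s\to\wedge^mk^s$ with the linear form $(e_1,\dots,e_s)$ is the $m$-th exterior power of the kernel of that form.

**Theorem (II′).** *For $m\ge1$, the map*
$$\eta=h_m(0)^*\circ(\phi^0)^{-1}:H^0(X,\Omega_X^m(\log Z))\to B_m(\kappa)^*$$
*is surjective, and its kernel is $\wedge_X^m(G_1,\dots,G_s)$.*

The last theorem is the symmetrizer lemma. We call $(p,q,\ell)$ *exceptional* if
$$q\ge2,\qquad p=m-1,\qquad\ell=\kappa,\qquad r+s\ge n+3.$$

**Theorem (III).** *Suppose $s\ge1$. Let $V\subset B_1(0)$ be a subspace of codimension $c$, and let $p,q\ge0$. The Koszul complex*
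$$B_p(\ell)\otimes\wedge^{q+1}V\to B_{p+1}(\ell)\otimes\wedge^qV\to B_{p+2}(\ell)\otimes\wedge^{q-1}V$$
*is exact in each of the following cases.*

- *(i) $q=0$ and $\delta p+\ell\ge c$.*
- *(ii) $q=1$, $\delta p+\ell\ge1+c$ and $\delta(p+1)+\ell\ge d_{\max}+c$.*
- *(iii) $\delta(r+p)+\ell\ge\mathbf d+q+c$, $\ell\ge\kappa$, and $(p,q,\ell)$ is not exceptional.*

*If the inequalities in (iii) hold and $(p,q,\ell)$ is exceptional, the homology has dimension*
$$\sum_{i=2}^q\binom{s-1}{m+i}\binom{\dim V}{q-i}.\tag{1-2}$$

*Remark (1-1).* In [AS1], Theorem (II) has $\max e_j$ where we have $\mathbf e$, and Theorem (III)(iii) has the additional hypothesis $\ell<\kappa+\max e_j$.

*Remark (1-2).* Instead of excluding exceptional triples, [AS1] requires that $r+s\le n+2$ or $p\le m-[q/2]$. This admits the exceptional triples with $q=2,3$ and no other exceptional triples. Exactness fails for all of those it admits. For $q=2$, (1-2) equals $\binom{s-1}{m+2}>0$. This forces $V\neq0$, so (1-2) is also positive for $q=3$. An example is given by five transversal plane quintics ($n=2$, $r=0$) with $V=B_1(0)$ and $(p,q,\ell)=(1,2,-3)$. Thus Theorem (III) contains every true instance of the printed statement. For the motivic side of the exceptional case see [AS2]; we claim no priority for the non-vanishing.

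## §2. The Koszul complex of the Jacobian ideal

Put $\mathcal O=\mathcal O_{\mathbb P^n}$, $u=\max(s-1,0)$, and
$$\mathcal E=\bigoplus_i\mathcal O(d_i)\mu_i\oplus\bigoplus_j\mathcal O(e_j)\lambda_j,\qquad\mathcal F=\mathcal O(1)^{n+1}\oplus\mathcal O^{u}.$$
Then $A_q(\ell)=H^0(\mathbb P^n,S^q\mathcal E(\ell))$. Define
$$\varphi:\mathcal F\to\mathcal E,\qquad(v,t)\mapsto\sum_{\alpha=0}^nv_\alpha\frac{\partial\sigma}{\partial X_\alpha}-\sum_{j=1}^ut_jG_j\lambda_j,$$
and let $\mathcal K=\operatorname{Ker}(\varphi|_X)$.

By (1-1), the forms among the $F_i,G_j$ that vanish at a given point have independent gradients there. Hence:

$$\text{the elements } F_i\mu_i,\ \ G_j\lambda_j,\ \ X_\gamma\,\partial\sigma/\partial X_\alpha\ \text{ of } J\cap A_1(0)\text{ generate }\mathcal E.\tag{2-1}$$

**Lemma (2-1).** *The map $\varphi|_X$ is surjective.*

*(1) If $s\ge1$, then $\mathcal K\cong T$, and the coordinate $t_j:\mathcal K\to\mathcal O_X$ corresponds to the form $e_s^{-1}dg_j/g_j$. The image of $c_1(\mathcal O_X(1))$ in $H^1(X,\Omega^1_X(\log Z))$ is zero.*

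*(2) If $s=0$, there is an extension $0\to\mathcal O_X\to\mathcal K\to T\to0$ with class $\pm c_1(\mathcal O_X(1))$.*

*Proof.* Define $\tilde\varphi:\mathcal O_X(1)^{n+1}\oplus\mathcal O_X^s\to\mathcal E|_X$ by the same formula as $\varphi$, with $j$ running up to $s$. It is surjective by (2-1).

Regard $v$ as the derivation $\sum v_\alpha\partial/\partial X_\alpha$. Then $(v,t)$ is in the kernel if and only if $v(F_i)=0$ and $v(G_j)=t_jG_j$ on $X$ for all $i,j$. These equations determine $t$. They are solvable exactly when the image of $v$ in $T_{\mathbb P^n}|_X$ lies in $T$. So the Euler sequence pulls back to
$$0\to\mathcal O_X\to\operatorname{Ker}\tilde\varphi\to T\to0,\qquad1\mapsto(X_0,\dots,X_n;e_1,\dots,e_s),\tag{2-2}$$
whose class is, up to sign, the image of $c_1(\mathcal O_X(1))$. For $s=0$ we have $\tilde\varphi=\varphi|_X$, and we are done.

For $s\ge1$, the function $t_s/e_s$ splits (2-2), and $\mathcal F|_X=\{t_s=0\}$ is a complement to the subbundle $\mathcal O_X$ in the source of $\tilde\varphi$. Hence $\varphi|_X$ is surjective and $\mathcal K\cong T$. On $\mathcal K$ we have $v(G_s)=0$, so $v(g_j)/g_j=e_st_j$. ∎

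Taking determinants gives $\wedge^mT\cong\det\mathcal K\cong\mathcal O_X(-\kappa-\mathbf e)$. Thus $\omega_X\cong\mathcal O_X(\kappa)$, and contraction gives
$$\wedge^qT(\kappa+\mathbf e)\cong\Omega_X^{m-q}(\log Z).\tag{2-3}$$

We shall use the following standard fact. An exact sequence $0\to\mathcal N\to\mathcal G\to\mathcal H\to0$ of vector bundles induces an exact sequence
$$0\to\wedge^q\mathcal N\to\wedge^q\mathcal G\to\wedge^{q-1}\mathcal G\otimes\mathcal H\to\dots\to S^q\mathcal H\to0.\tag{2-4}$$
Indeed, locally $\mathcal G=\mathcal N\oplus\mathcal H$, and $\wedge\mathcal G\otimes S\mathcal H$ is the tensor product of $\wedge\mathcal N$ with the Koszul complex of the variables of $S\mathcal H$.

Euler's identity reads
$$\sum X_\alpha\frac{\partial\sigma}{\partial X_\alpha}=\sum d_iF_i\mu_i+\sum e_jG_j\lambda_j.$$
It shows that $J$ is already generated by
$$F_i\ \ (1\le i\le r),\qquad\partial\sigma/\partial X_\alpha\ \ (0\le\alpha\le n),\qquad-G_j\lambda_j\ \ (1\le j\le u).$$

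**Definition (2-1).** Let $C$ be the Koszul complex of these elements over $A$. Let $C_q(\ell)$ be its part of bidegree $(q,\ell)$, indexed cohomologically so that its last term $A_q(\ell)$ has degree $q$.

Thus
$$H^q(C_q(\ell))=B_q(\ell),\qquad H^\nu(C_q(\ell))=0\quad(\nu>q).$$
The complex $C_q(\ell)$ consists of the global sections of a complex $\mathcal C_q(\ell)$ on $\mathbb P^n$ with terms
$$\mathcal C_q^\nu(\ell)=\bigoplus_{|I|+b=q-\nu}\wedge^b\mathcal F\otimes S^{q-b}\mathcal E(\ell-d_I).\tag{2-5}$$
Here $I\subset\{1,\dots,r\}$, $d_I=\sum_{i\in I}d_i$ and $0\le b\le q$.

Everything else in the paper follows from the next comparison.

**Proposition (2-1).** *For all $q,\nu,\ell\in\mathbb Z$ there are natural maps*
$$\beta:H^\nu(C_q(\ell))\to H^\nu(X,\wedge^q\mathcal K(\ell)),$$
*compatible with products up to sign, with the following properties.*

*(1) $\beta$ is bijective for $\nu<m$ and injective for $\nu=m$.*

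*(2) $\beta$ is bijective for $\ell>\kappa$.*

*(3) For $\ell=\kappa$, $\beta$ is bijective if $\nu\ne m,m+1$, and there is an exact sequence*
$$0\to H^m(C_q(\kappa))\xrightarrow{\ \beta\ }H^m(X,\wedge^q\mathcal K(\kappa))\to\wedge^qk^u\to H^{m+1}(C_q(\kappa))\to0.$$

*Proof.* By (1-1), the Koszul complex of the $F_i$ resolves $\mathcal O_X$. Together with (2-4) this gives quasi-isomorphisms
$$\mathcal C_q(\ell)\longrightarrow\bigl(\wedge^{q-\bullet}\mathcal F\otimes S^\bullet\mathcal E(\ell)\bigr)\big|_X\longleftarrow\wedge^q\mathcal K(\ell).$$
Let $\beta$ be the canonical map
$$H^\nu(C_q(\ell))\to\mathbb H^\nu(\mathbb P^n,\mathcal C_q(\ell))=H^\nu(X,\wedge^q\mathcal K(\ell)).$$
Summed over $q$ and $\ell$, both quasi-isomorphisms are homomorphisms of sheaves of differential graded algebras, for the grading by $q-\nu$. Hence $\beta$ respects products, up to the signs caused by reindexing.

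The terms (2-5) are sums of line bundles, so they have only $H^0$ and $H^n$. Let $D$ be the complex with terms $D^\nu=H^n(\mathbb P^n,\mathcal C^\nu_q(\ell))$. The hypercohomology spectral sequence reduces to the long exact sequence
$$H^{\nu-n-1}(D)\to H^\nu(C_q(\ell))\xrightarrow{\ \beta\ }H^\nu(X,\wedge^q\mathcal K(\ell))\to H^{\nu-n}(D)\to H^{\nu+1}(C_q(\ell)).\tag{2-6}$$

By (2-5), $D^\nu=0$ for $\nu<-r$. This proves (1).

Every line bundle in (2-5) has degree at least $\ell-\mathbf d$. If $\ell>\kappa$, this exceeds $-n-1$, so $D=0$. This proves (2).

If $\ell=\kappa$, the only line bundles of degree $\le-n-1$ are those of the summand
$$\wedge^q(\mathcal O^u)(-n-1),\qquad I=\{1,\dots,r\},\quad b=q.$$
So $D$ is the space $\wedge^qk^u$ placed in degree $-r$. Since $H^{m+1}(X,-)=0$, (3) follows. ∎

Taking $\nu=q$, we obtain the following.

**Corollary (2-1).** *The map $\beta:B_q(\ell)\to H^q(X,\wedge^q\mathcal K(\ell))$ is injective for $q=m$. It is bijective if $q<m$, or if $\ell>\kappa$, or if $\ell=\kappa$ and $u<m$.*

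We write $\bar\beta:B_q(\ell)\to H^q(X,\wedge^qT(\ell))$ for the composite of $\beta$ with the map induced by $\mathcal K\to T$. It is again multiplicative up to sign. For $s\geq1$ it is just $\beta$.

## §3. Proof of Theorem (I)

(1) Define $\phi^q$ by $\bar\beta$ and (2-3), followed by the projection to the primitive part. If $s\ge1$, then $\kappa+\mathbf e+\ell>\kappa$, and $\phi^q$ is bijective by Cor. (2-1).

Let $s=0$. We use three classical facts [GH, Chapters 0 and 1], valid over $k$ by base change. Here $L$ denotes cup product with $c_1(\mathcal O_X(1))$.

- (a) $H^i(X,\Omega_X^j(\ell))=0$ for $i+j>m$ and $\ell>0$.
- (b) $L:H^i(X,\Omega^j_X)\to H^{i+1}(X,\Omega_X^{j+1})$ is bijective for $i+j=m-1$.
- (c) $H^q(X,\Omega_X^{m-q})$ is the direct sum of $\operatorname{Ker}L$ and the image of $H^q(\mathbb P^n,\Omega^{m-q}_{\mathbb P^n})$. This decomposition is orthogonal for the Serre pairing.

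By Lem. (2-1)(2) and (2-3) there is an exact sequence
$$0\to\Omega_X^{m-q+1}(\ell)\to\wedge^q\mathcal K(\kappa+\ell)\to\Omega_X^{m-q}(\ell)\to0$$
with connecting maps $\pm L$. Since $u=0<m$, Cor. (2-1) identifies $H^q$ of the middle term with $B_q(\kappa+\ell)$. We get the exact sequence
$$H^{q-1}(\Omega_X^{m-q}(\ell))\xrightarrow{L}H^q(\Omega_X^{m-q+1}(\ell))\to B_q(\kappa+\ell)\xrightarrow{\bar\beta}H^q(\Omega_X^{m-q}(\ell))\xrightarrow{L}H^{q+1}(\Omega_X^{m-q+1}(\ell)).$$
If $\ell>0$, then $\bar\beta$ is bijective by (a). If $\ell=0$, then (b) gives
$$\bar\beta:B_q(\kappa)\xrightarrow{\ \sim\ }\operatorname{Ker}L\subset H^q(X,\Omega_X^{m-q}),\tag{3-1}$$
and (c) finishes the proof of (1).

(2) Let $\psi$ be $\bar\beta$ on $B_1(0)$. By Lem. (2-1), the image of $H^1(X,\mathcal K)\to H^1(X,T)$ is $H^1(X,T)_{alg}$. If $m\ge2$, this map is injective because $H^1(X,\mathcal O_X)=0$, and $B_1(0)\cong H^1(X,\mathcal K)$ by Cor. (2-1). So $\psi$ is bijective in that case.

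Under (2-3), the product $T\otimes\wedge^qT\to\wedge^{q+1}T$ is the contraction, up to sign. The last assertion is therefore the multiplicativity of $\bar\beta$. ∎

## §4. Proof of Theorem (II)

For $m\ge0$ define $\tau$ as the composite
$$B_m(2\kappa+\mathbf e)\xrightarrow{\ \bar\beta\ }H^m(X,\wedge^mT(2\kappa+\mathbf e))=H^m(X,\omega_X)\xrightarrow{\ \mathrm{Tr}\ }k.$$
By Serre duality, the product gives a perfect pairing
$$H^p(X,\wedge^pT(\kappa+\ell))\times H^{m-p}(X,\wedge^{m-p}T(\kappa+\mathbf e-\ell))\to k.\tag{4-1}$$
This holds for all $p$ and $m$, since both groups vanish unless $0\le p\le m$. As $\bar\beta$ is multiplicative, $\tau(xy)$ is, up to sign, the pairing of $\bar\beta(x)$ with $\bar\beta(y)$.

*The case $s\ge1$.* We apply Cor. (2-1) to the two factors of (4-1).

If $\ell<\mathbf e$, then $\beta$ is bijective for the second factor. For the first factor it is bijective if $p<m$ and injective if $p=m$. This proves (2)(i) and (3).

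In case (2)(ii), both twists are at least $\kappa$, and $u=s-1<m$. So $\beta$ is bijective for both factors, which proves (2)(ii).

*The case $s=\ell=0$, $m\ge1$.* If $0\le p\le m$, then (3-1) identifies our pairing with the restriction of the Serre pairing to $\operatorname{Ker}L$. This is perfect by (c) of §3. For other $p$, both spaces vanish by Cor. (2-1).

*The case $s=\ell=m=p=0$.* Now $R=H^0(X,\mathcal O_X)$ is an étale $k$-algebra, and Tr is its trace. Choose an affine chart containing $X$, and let $\Delta$ be the Jacobian determinant of $F_1,\dots,F_n$ in that chart. Up to sign, the isomorphism $\mathcal O_X(\kappa)\cong\omega_X=\mathcal O_X$ is $x\mapsto x/\Delta$, and
$$\tau(xy)=\pm\operatorname{Tr}\bigl((x/\Delta)(y/\Delta)\bigr).$$
By Prop. (2-1)(3) with $q=0$, the map $x\mapsto x/\Delta$ embeds $B_0(\kappa)$ as a hyperplane of $R$. The Euler–Jacobi formula [GH, Chapter 5, §2] says that $\operatorname{Tr}(x/\Delta)=0$ for every polynomial $x$ of degree at most $\kappa$. So this hyperplane is the orthogonal complement of $1$ for the trace form. The trace form is non-degenerate and $\operatorname{Tr}(1)\neq0$, so its restriction to the hyperplane is non-degenerate. ∎

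*Remark (4-1).* For $s,m\ge1$ the map $\tau$ is injective by Cor. (2-1). Any other trace map is therefore a scalar multiple of it.

## §5. Proof of Theorem (II′)

For $s=0$ the assertion is a case of Th. (II)(2)(iii), so let $s\ge1$. By §4, $\eta$ is, up to sign, the transpose of
$$\beta:B_m(\kappa)\to H^m(X,\wedge^mT(\kappa)).$$
Let $t=(t_1,\dots,t_u):T\to\mathcal O_X^u$ be the projection of Lem. (2-1). We claim that
$$0\to B_m(\kappa)\xrightarrow{\ \beta\ }H^m(X,\wedge^mT(\kappa))\xrightarrow{\ \wedge^mt\ }H^m(X,\mathcal O_X(\kappa))\otimes\wedge^mk^u\to0\tag{5-1}$$
is exact. Since $H^{m+1}(C_m(\kappa))=0$, this is Prop. (2-1)(3), provided we identify the second map.

In $\mathcal C_m(\kappa)$, discard the terms with $b<m$ and project $\wedge^m\mathcal F$ onto $\wedge^m(\mathcal O^u)$. This defines a map of complexes $\mathcal C_m(\kappa)\to\mathcal C'$, where $\mathcal C'$ is the Koszul resolution of $\mathcal O_X(\kappa)\otimes\wedge^mk^u$. It induces $\wedge^mt$ on cohomology sheaves. It induces an isomorphism on the complexes $D$, because it preserves the summands of degree $-n-1$.

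The complex $\mathcal C'$ lies in degrees $\le0$, and $m\ge1$. So in the sequence (2-6) for $\mathcal C'$, the map $\mathbb H^m(\mathcal C')\to H^{-r}(D)$ is bijective. The claim now follows from the naturality of (2-6).

The Serre dual of (5-1) is
$$0\to\wedge^m(k^u)^*\to H^0(X,\Omega^m_X(\log Z))\xrightarrow{\ \pm\eta\ }B_m(\kappa)^*\to0.$$
The first map sends the standard basis to the forms $t_{j_1}\wedge\dots\wedge t_{j_m}$. Since $t_j=e_s^{-1}dg_j/g_j$, its image is $\wedge^m_X(G_1,\dots,G_s)$. ∎

## §6. Proof of Theorem (III)

For a bigraded $A$-module $M$ and a subspace $W\subset A_1(0)$, let $H_{p,q}(M,W;\ell)$ be the homology of
$$M_p(\ell)\otimes\wedge^{q+1}W\to M_{p+1}(\ell)\otimes\wedge^qW\to M_{p+2}(\ell)\otimes\wedge^{q-1}W.$$
If $W=W'\oplus W''$ and $W''$ annihilates $M$, the Koszul complex splits, and
$$H_{p,q}(M,W;\ell)=\bigoplus_jH_{p,q-j}(M,W';\ell)\otimes\wedge^jW''.\tag{6-1}$$

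We need two lemmas. The first extends Green's theorem [G, Th. 2]. It is stated in [AS1, Lem. (7-2)], and we give a direct proof.

**Lemma (6-1).** *Let $\mathcal E$ be any sum of line bundles of degrees $\ge\delta\geq1$ on $\mathbb P^n$, and put $A_q(\ell)=H^0(S^q\mathcal E(\ell))$. Let $W\subset H^0(\mathcal E)$ be a subspace of codimension $c$ that generates $\mathcal E$. Then*
$$H_{p,q}(A,W;\ell)=0\qquad\text{if }p\ge0\text{ and }\delta p+\ell\ge q+c.$$

*Proof.* Let $\mathcal N=\operatorname{Ker}(W\otimes\mathcal O\to\mathcal E)$.

*Step 1: $c=p=0$.* By (2-4), $H_{0,q}(A,W;\ell)$ embeds in $H^1(\wedge^{q+1}\mathcal N(\ell))$. The sequence defining $\mathcal N$ shows that $\mathcal N$ is $1$-regular, that is, $H^i(\mathcal N(1-i))=0$ for $i>0$.

A tensor product of an $a$-regular and a $b$-regular vector bundle is $(a+b)$-regular, and an $a$-regular sheaf is $(a+1)$-regular [La, §1.8]. So $\wedge^{q+1}\mathcal N$, being a summand of $\mathcal N^{\otimes(q+1)}$, is $(q+1)$-regular. Hence $H^1(\wedge^{q+1}\mathcal N(\ell))=0$ for $\ell\ge q$.

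*Step 2: $c=0$.* We use induction on $p+\operatorname{rank}\mathcal E$. The case $\mathcal E=0$ is trivial, and by Step 1 we may assume $p\geq1$. Write $\mathcal E=\mathcal E'\oplus\mathcal O(a)y$ and $A'=A/yA$. Multiplication by $y$ gives an exact sequence
$$H_{p-1,q}(A,W;\ell+a)\to H_{p,q}(A,W;\ell)\to H_{p,q}(A',W;\ell).$$
The left term vanishes by induction, since $a\ge\delta$. The right term vanishes by (6-1), with $W'=H^0(\mathcal E')$, and induction.

*Step 3: general $c$.* We use induction on $c$. Choose $f\in H^0(\mathcal E)\setminus W$ and put $W^+=W\oplus kf$. The sequence $0\to\wedge^jW\to\wedge^jW^+\to\wedge^{j-1}W\to0$ gives exact sequences
$$H_{p',q+1}(A,W^+;\ell)\to H_{p',q}(A,W;\ell)\xrightarrow{\ \pm f\ }H_{p'+1,q}(A,W;\ell).$$
For $p'\ge p$ the left term vanishes by induction. So $H_{p,q}(A,W;\ell)$ embeds in $H_{p',q}(A,W;\ell)$ for every $p'\geq p$.

For $p'\gg0$, the complex of sheaves with terms $\wedge^jW\otimes S^{p'+q+1-j}\mathcal E(\ell)$ is exact by (2-4), and its terms have no higher cohomology. Hence $H_{p',q}(A,W;\ell)=0$. ∎

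**Lemma (6-2).** *Suppose $s\ge1$, $0<\nu<q$ and $\ell\ge\kappa$. Then*
$$H^\nu(C_q(\ell))\cong\begin{cases}\wedge^qk^{s-1}&\text{if }\ell=\kappa\text{ and }\nu=m+1,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The group $H^\nu(X,\wedge^qT(\ell))$ is Serre dual to $H^{m-\nu}(X,\wedge^{m-q}T(\ell'))$, where $\ell'=2\kappa+\mathbf e-\ell$. Since $m-\nu<m$, Prop. (2-1)(1) identifies the latter with $H^{m-\nu}(C_{m-q}(\ell'))$. This is zero because $m-\nu>m-q$. Now apply Prop. (2-1)(2) and (3). ∎

*Proof of Th. (III).* Let $W\subset A_1(0)$ be the inverse image of $V$. It has codimension $c$, and it generates $\mathcal E$ by (2-1). Put $J_1=J\cap A_1(0)$. Since $W\cong V\oplus J_1$, (6-1) gives
$$H_{p,q}(B,W;\ell)=\bigoplus_jH_{p,q-j}(B,V;\ell)\otimes\wedge^jJ_1.\tag{6-2}$$
So for exactness it is enough to show that $H_{p,q}(B,W;\ell)=0$.

Put $w=p+q+1$. Let $Q$ be the part of bidegree $(w,\ell)$ of the tensor product over $A$ of $C$ with the Koszul complex of $W$. Its terms are
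$$Q^\nu=\bigoplus_jC^\nu_{w-j}(\ell)\otimes\wedge^jW.$$
The map $C\to B$ gives a surjection from $Q$ onto the Koszul complex with terms $B_\nu(\ell)\otimes\wedge^{w-\nu}W$. Denoting its kernel by $Q'$, we have an exact sequence
$$H^{p+1}(Q)\to H_{p,q}(B,W;\ell)\to H^{p+2}(Q')\to H^{p+2}(Q).\tag{6-3}$$

*The group $H^{p+1}(Q)$.* Filter $Q$ by the integer $|I|+b$ of (2-5). The graded pieces are sums of Koszul complexes of $A$ with respect to $W$. Their cohomology in degree $p+1$ is a sum of groups
$$H_{p+|I|,\ q-|I|-b}(A,W;\ell'),\qquad\ell'\ge\ell-d_I.$$
By Lem. (6-1), $H^{p+1}(Q)=0$ as soon as
$$\delta(p+|I|)+\ell-d_I\ge q-|I|+c\qquad\text{for all }I\text{ with }|I|\le q.\tag{6-4}$$
For $q=0$ and $q=1$, this is condition (i) and condition (ii) respectively. It also follows from the first inequality in (iii), because $d_I-\delta|I|\le\mathbf d-\delta r$.

*The group $H^{p+2}(Q')$.* Filter $Q'$ by $j$. The $j$-th graded piece has cohomology
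$$H^\nu(C_{w-j}(\ell))\otimes\wedge^jW\quad\text{in degrees }\nu<w-j,\tag{6-5}$$
and none in other degrees. For $\nu=p+2$, only the indices $0\le j\le q-2$ contribute. So $H^{p+2}(Q')=0$ if $q\le1$.

If $q\ge2$ and $\ell\ge\kappa$, Lem. (6-2) shows that these contributions vanish unless $\ell=\kappa$, $p=m-1$ and $s-1\ge m+2$. These conditions say that $(p,q,\ell)$ is exceptional. By (6-3), exactness follows in cases (i), (ii) and (iii).

*The exceptional case.* The first inequality in (iii) also holds for $(p+1,q-1)$, which gives the same complex $Q$. Hence $H^{p+2}(Q)=0$ as well, and (6-3) gives
$$H_{p,q}(B,W;\kappa)\cong H^{m+1}(Q').$$
By Lem. (6-2), the groups (6-5) vanish for $\nu=m$ and $\nu=m+2$; note that $m=p+1\geq1$. For $\nu=m+1$ they are $\wedge^{m+q-j}k^{s-1}\otimes\wedge^jW$, with $0\le j\le q-2$. Therefore
$$\dim H_{p,q}(B,W;\kappa)=\sum_{i=2}^q\binom{s-1}{m+i}\binom{\dim W}{q-i}.$$
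The same formula holds with any smaller integer in place of $q$. By (6-2), passing from $W$ to $V$ divides the generating series of these dimensions by $(1+z)^{\dim J_1}$. This replaces $\dim W$ by $\dim V$ and yields (1-2). ∎
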